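\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lap}{\partial_z\partial_{\bar z}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Projective structures along the conformal limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

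\begin{document}

\begin{abstract}
Silva and Gothen proved that, under a condition on divisors, the flat connections which define the conformal limit of an $\SL(2,\RR)$-Higgs bundle are holonomies of branched projective structures. These run from a hyperbolic structure to a partial oper or, for zero Toledo invariant, lie over a Teichm\"uller geodesic. We give a short proof of this theorem. A single comparison lemma for the vortex equation bounds the Beltrami differential and gives the conformal limit, with an explicit rate. The complex structure is then obtained by taking a root of the developing map. Neither moduli spaces nor the solvability of the Beltrami equation are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of the fundamental group of a closed surface $M$ is often best understood as the holonomy of a geometric structure, and Higgs bundles offer a way of finding one. The model is Hitchin's description of hyperbolic structures by quadratic differentials \cite{Hit87}, extended to branched hyperbolic structures by Biswas et al.~\cite{BBDH21}. The same Higgs bundles lead to complex projective structures through Gaiotto's conformal limit \cite{Gai14,DFK21,CW19}. Silva and Gothen \cite{SG24} showed that these two constructions are the ends of one family of branched projective structures. This paper gives a simpler proof of their theorem.

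Let $X$ be a Riemann surface structure on $M$, of genus $g\geq2$ and with canonical bundle $K$. Consider an $\SL(2,\RR)$-Higgs bundle
\[
E=L\oplus L^{-1},\qquad
\Phi=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix},\qquad
\alpha\in H^0(L^2K),\quad \beta\in H^0(L^{-2}K).
\]
Throughout the paper we assume that
\[
0\leq\deg(L)\leq g-1,\qquad \beta\neq0,\qquad \Div(\alpha)\geq\Div(\beta).
\]
The case $\alpha=0$ is allowed when $\deg(L)>0$. In degree zero it is not polystable, and there is no harmonic metric to start from. For $R>0$, let $H_R=\diag(h_R,h_R^{-1})$ be the harmonic metric of $(E,R\Phi)$ and $A_{H_R}$ its Chern connection. The connections
\[
\nabla_{\hbar,R}=A_{H_R}+\hbar^{-1}\Phi+\hbar R^2\Phi^{*_{H_R}},\qquad \hbar\in\CC^*,
\]
are flat, and their limit $\nabla_{\hbar,0}$ as $R\to0$ is the \emph{conformal limit}. Let $\mathscr D$ be the set of $(\hbar,R)\in\CC^*\times[0,\infty)$ with $|\hbar R|\leq1$ if $\deg(L)>0$, and with $|\hbar R|<1$ if $\deg(L)=0$. Put
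\[
\mu(\hbar,R)=\hbar^2R^2h_R^2\,\frac{\bar\alpha}{\beta}\quad(R>0),\qquad \mu(\hbar,0)=0 .
\]

\begin{theorem*}[Silva--Gothen]
The conformal limit exists, and the following hold on $\mathscr D$.
\begin{enumerate}
\item The tensor $\mu=\mu(\hbar,R)$ is a Beltrami differential on $X$. The pair $(\nabla_{\hbar,R},L)$ defines a branched projective structure $\cP(\hbar,R)$ which is compatible with $X_\mu$, has branching divisor $\Div(\beta)$, and has the holonomy of $\nabla_{\hbar,R}$.
\item The structure $\cP(\hbar,R)$ is continuous in $(\hbar,R)$. If $\deg(L)>0$, it joins the branched hyperbolic structure $\cP(\hbar,|\hbar|^{-1})$ to the structure $\cP(\hbar,0)$ of the partial oper $(\nabla_{\hbar,0},L)$.
\item If $\deg(L)=0$, then $R\mapsto X_{\mu(\hbar,R)}$ parametrizes a Teichm\"uller geodesic ray.
\end{enumerate}
\end{theorem*}

In \cite{SG24} the hyperbolic end is written $\cP(\hbar,1)$, with the normalization $|\hbar|=1$ made in \S6.4 there; see Remark~\ref{rem:normalization}.

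We know of two earlier approaches. The proof in \cite{SG24} deduces the limit from the continuity of the non-abelian Hodge correspondence and bounds $\mu$ by a maximum principle. It then solves the Beltrami equation, recognizes a partial oper on $X_\mu$, and applies Gunning's criterion. Degree zero is treated separately, after an analysis of stability. El Emam and Sagman \cite[Theorem~1.5]{ES26} recover the projective structures from complex harmonic maps. They assume that the harmonic map is a branched immersion or parametrizes a geodesic (see \cite[\S1.2]{DMS25} for the link with the divisor condition), and they obtain $X_\mu$ from the measurable Riemann mapping theorem. Their result also covers open surfaces and holomorphic dependence on $\hbar$, which we do not discuss. In the unbranched case the family is closely related to the complex landslide \cite{BMS13,Kob24}.

Our proof rests on two observations. First, the bound on $\mu$, the continuity in $R$ and the existence of the limit all follow from the fact that a subsolution of the vortex equation lies below the solution. Second, the Beltrami equation does not have to be solved, because the developing map already solves it, and its local roots are coordinates on $X_\mu$. Apart from textbook facts on the Laplacian and on quasiconformal maps, we quote two results which the earlier proof also needs: Hitchin's existence theorem, which defines the family, and Teichm\"uller's description of geodesics.

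The individual devices have precedents. The rescaling in \eqref{eq:sigma} comes from \cite[\S2.2]{SG24}. Lemma~\ref{lem:comparison} is a Schwarz lemma in the style of Ahlfors and Heins \cite{Ahl38,Hei62}; comparisons of this kind for harmonic metrics appear in \cite{DL20,DMS25}. Its application to the bound on $\mu$ is the argument of \cite[Theorem~11.2]{Hit87}, as extended in \cite{BBDH21,SG24}. Formula \eqref{eq:df} is the classical Wronskian identity. Taking a root to obtain a $C^1$ coordinate is familiar from branched minimal surfaces; see \cite[\S2]{Gul13}.

Section~\ref{sec:limit} contains all the analysis. Section~\ref{sec:local} recalls the definitions and gives the local model of the developing map. Statement (1) is Theorem~\ref{thm:structure} in Section~\ref{sec:main}. Statements (2) and (3) are proved in Section~\ref{sec:geometry}.

\section{The conformal limit}\label{sec:limit}

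\subsection{Preliminaries}
The divisor condition says that $s=\alpha/\beta$ is a holomorphic section of $L^4$. Given a coordinate $z$ and a holomorphic frame $e$ of $L$, we use the same letters for $\alpha,\beta,s,h_R$ and their local coefficients. In the frame $(e,e^{-1})$ of $E$,
\begin{equation}\label{eq:connection}
\nabla_{\hbar,R}=d+\begin{pmatrix}
\partial\log h_R&\hbar^{-1}\alpha\,dz+\hbar R^2h_R^{-2}\bar\beta\,d\bar z\\
\theta&-\partial\log h_R
\end{pmatrix},
\end{equation}
where
\begin{equation}\label{eq:theta}
\theta=\hbar^{-1}\bigl(\beta\,dz+\lambda\bar\beta\,d\bar z\bigr),\qquad
\lambda=\hbar^2R^2h_R^2\,\bar s .
\end{equation}
Thus $\mu=\lambda\bar\beta/\beta$ is the ratio of the $(0,1)$ and $(1,0)$ parts of the $L^{-2}$-valued form $\theta$. Hitchin's equation, which is equivalent to the flatness of \eqref{eq:connection}, is the vortex equation
\begin{equation}\label{eq:vortex}
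\lap\log h_R=R^2\bigl(|\alpha|^2h_R^2-|\beta|^2h_R^{-2}\bigr).
\end{equation}
For the metric $\sigma=R^2h_R^{-2}$ on $L^{-2}$ it reads
\begin{equation}\label{eq:sigma}
\lap\log\sigma=2|\beta|^2F_R(\sigma),\qquad F_R(\sigma)=\sigma-\frac{R^4|s|^2}{\sigma}.
\end{equation}
This form makes sense for $R=0$ as well. Note that $|s|$ transforms like $\sigma$, so it is a metric on $L^{-2}$, possibly with zeros.

\begin{theorem}[{Hitchin \cite[\S\S4, 10]{Hit87}}]
If $\deg(L)>0$ and $\beta\neq0$, then for every $\alpha'\in H^0(L^2K)$ there is a smooth metric $h$ on $L$ with $\lap\log h=|\alpha'|^2h^2-|\beta|^2h^{-2}$.
\end{theorem}

Taking $\alpha'=R^2\alpha$ gives a solution $\sigma_R=h^{-2}$ of \eqref{eq:sigma} for every $R\geq0$ when $\deg(L)>0$. When $\deg(L)=0$ the section $s$ has no zeros, and for $R>0$ the metric $\sigma_R=R^2|s|$ makes both sides of \eqref{eq:sigma} vanish. Hence
\begin{equation}\label{eq:degzero}
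h_R=|s|^{-1/2}\qquad\text{if }\deg(L)=0 .
\end{equation}
The next lemma shows in particular that these solutions are unique.

\subsection{A comparison lemma}
A \emph{subsolution} of \eqref{eq:sigma} is a continuous metric $\tau$ on $L^{-2}$, allowed to vanish on a finite set $Z$, which is smooth and satisfies $\lap\log\tau\geq2|\beta|^2F_R(\tau)$ outside $Z$.

\begin{lemma}\label{lem:comparison}
If $\sigma$ is a solution and $\tau$ a subsolution of \eqref{eq:sigma}, then either $\tau<\sigma$ everywhere or $\tau\equiv\sigma$.
\end{lemma}

\begin{proof}
The function $w=\log(\tau/\sigma)$ tends to $-\infty$ at $Z$, so it attains its maximum on the connected set $X\setminus Z$. There
\[
\lap w\geq2|\beta|^2\bigl(F_R(\tau)-F_R(\sigma)\bigr)=\kappa\,(e^w-1)\geq\kappa w,
\qquad \kappa=2|\beta|^2\Bigl(\sigma+\frac{R^4|s|^2}{\tau}\Bigr)\geq0 .
\]
By Hopf's strong maximum principle \cite[Theorem~3.5]{GT01}, a function satisfying $\lap w\geq\kappa w$, with $\kappa\geq0$ locally bounded, is constant if it attains a non-negative maximum. So either $w<0$, or $w$ is a constant $\geq0$. In the second case $0\geq\kappa w$ and $\kappa\not\equiv0$ force $w=0$.
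\end{proof}

\begin{proposition}\label{prop:estimates}
Let $\deg(L)>0$ and $C=\max_X|s|^2/\sigma_0^2$. For all $R,S\geq0$,
\[
\text{\rm(a)}\ \ R^2|s|<\sigma_R,\qquad
\text{\rm(b)}\ \ \sigma_0\leq\sigma_R,\qquad
\text{\rm(c)}\ \ \bigl(1-C|R^4-S^4|\bigr)\sigma_S\leq\sigma_R .
\]
\end{proposition}

\begin{proof}
We apply the lemma to each left-hand side.

(a) We may assume $R^2s\neq0$. Then $R^2|s|$ makes both sides of \eqref{eq:sigma} vanish away from the zeros of $s$. It differs from $\sigma_R$, because $s$ has $4\deg(L)>0$ zeros.

(b) We have $\lap\log\sigma_0=2|\beta|^2F_0(\sigma_0)\geq2|\beta|^2F_R(\sigma_0)$.

(c) We may assume $c=1-C|R^4-S^4|>0$. Since $\lap\log(c\sigma_S)=2|\beta|^2F_S(\sigma_S)$, it suffices to note that, by $c\leq1$ and (b),
\begin{align*}
F_S(\sigma_S)-F_R(c\sigma_S)
&=(1-c)\sigma_S+\Bigl(\frac{R^4}{c}-S^4\Bigr)\frac{|s|^2}{\sigma_S}\\
&\geq|R^4-S^4|\,\sigma_S\Bigl(C-\frac{|s|^2}{\sigma_S^2}\Bigr)\geq0 .\qedhere
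\end{align*}
\end{proof}

\subsection{The limit}

\begin{theorem}\label{thm:limit}
The connection $\nabla_{\hbar,R}$ and the coefficient $\lambda$ extend continuously, in the $C^\infty$ topology, to $(\hbar,R)\in\CC^*\times[0,\infty)$, with $\lambda=0$ at $R=0$. For each $(\hbar,R)\in\mathscr D$ we have $\|\mu\|_\infty=\max_X|\lambda|<1$.
\end{theorem}

\begin{proof}
If $\deg(L)=0$, then $h_R$ does not depend on $R$ and $|\lambda|=|\hbar R|^2$ by \eqref{eq:degzero}, so all the claims are clear.

Let $\deg(L)>0$. The quantities in \eqref{eq:connection} that involve $R$ are
\[
\partial\log h_R=-\tfrac12\partial\log\sigma_R,\qquad
R^2h_R^{-2}=\sigma_R,\qquad
\lambda=\hbar^2R^4\,\bar s/\sigma_R .
\]
The right-hand sides are defined at $R=0$, and (a) gives $|\lambda|<1$ whenever $|\hbar R|\leq1$. It remains to show that $w=\log(\sigma_R/\sigma_S)$ tends to $0$ in $C^\infty$ as $R\to S\geq0$. It does so in $C^0$, by (c) and the same inequality with $R$ and $S$ exchanged. If it does so in $C^k$, then so does
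\[
\lap w=2|\beta|^2\bigl(F_R(e^w\sigma_S)-F_S(\sigma_S)\bigr).
\]
The gradient estimate for Poisson's equation \cite[Theorem~3.9]{GT01}, applied to the derivatives of $w$ in coordinate discs, gives $\|w\|_{C^{k+1}}\leq C_k(\|w\|_{C^k}+\|\lap w\|_{C^k})$. So $w\to0$ in $C^{k+1}$, and we conclude by induction.
\end{proof}

\begin{remark}
For $\deg(L)>0$, inequalities (b) and (c) give the explicit rate of convergence $(1-CR^4)\sigma_R\leq\sigma_0\leq\sigma_R$.
\end{remark}

\section{Branched projective structures and Beltrami differentials}\label{sec:local}

\subsection{Definitions}
A \emph{branched projective structure} on $M$ is given by a holonomy representation $\rho\colon\pi_1(M)\to\PSL(2,\CC)$ and a $\rho$-equivariant developing map $f\colon\widetilde M\to\cp$ with the following property. Near each point $p$, after a M\"obius transformation, $f=v^{n}$ for an integer $n=n_p\geq1$ and an orientation-preserving topological chart $v$ centred at $p$. The \emph{branching divisor} is $\sum_{p\in M}(n_p-1)\,p$.

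The charts $v$ form a holomorphic atlas on $M$. Indeed, away from the centres a transition map is locally a root of a M\"obius transform of a power, and the centres are removable singularities. The projective structure is said to be \emph{compatible} with this complex structure. It is \emph{branched hyperbolic} if $f$ takes values in a $\rho$-invariant round disc. The space $\mathscr B(M)$ of branched projective structures, up to conjugation and isotopy, takes its topology from the pairs $(\rho,f)$.

A \emph{Beltrami differential} on $X$ is a measurable section $\mu$ of $\overline K\otimes K^{-1}$ with $\|\mu\|_\infty<1$. The Riemann surface $X_\mu$ has as its coordinates the quasiconformal charts satisfying $v_{\bar z}=\mu v_z$ almost everywhere. Two such charts differ by a conformal map, so to construct $X_\mu$ it is enough to exhibit one near each point. Marked by the identity of $M$, it is a point of the Teichm\"uller space $\mathscr T(M)$.

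Finally, a flat $\SL(2,\CC)$-bundle $E$ on a Riemann surface, together with a holomorphic line subbundle $L$, is a \emph{partial oper} \cite{Sim10} if $L\oplus E/L$ is a semistable Higgs bundle for the Higgs field given by the second fundamental form of $L$.

\subsection{The local model}

\begin{lemma}\label{lem:root}
Let $f$ be a smooth function near $0\in\CC$ with $f(0)=0$ and
\[
df=a\,z^{n-1}dz+b\,\bar z^{\,n-1}d\bar z,
\]
where $n\geq1$, the functions $a,b$ are smooth, and $|b(0)|<|a(0)|$. Then $f=v^n$ near $0$, for an orientation-preserving bi-Lipschitz chart $v$ centred at $0$ and smooth away from $0$.
\end{lemma}

\begin{proof}
The real-linear map $A(\zeta)=(a(0)\zeta+b(0)\bar\zeta)/n$ is invertible and preserves orientation, and $d\bigl(f-A(z^n)\bigr)=O(|z|^n)$. Hence $A^{-1}\circ f=z^n(1+r)$, where $r=O(|z|)$ and $dr=O(1)$ for $z\neq0$. The function $\phi=z(1+r)^{1/n}$ satisfies $d\phi=dz+O(|z|)$. It is therefore an orientation-preserving $C^1$ chart near $0$, and $f=A(\phi^n)$.

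Since $A$ acts trivially on $\pi_1(\CC^*)$, it lifts through $\zeta\mapsto\zeta^n$ to an orientation-preserving diffeomorphism $B$ of $\CC^*$, with $B(\zeta)^n=A(\zeta^n)$. We have $B(t\zeta)=tB(\zeta)$ for $t>0$, so $B$ and $B^{-1}$ have bounded derivatives, and $B$ extends to a bi-Lipschitz homeomorphism of $\CC$. Take $v=B\circ\phi$.
\end{proof}

\section{The projective structures of the family}\label{sec:main}

Fix $(\hbar,R)\in\mathscr D$. A parallel unimodular frame for $\nabla_{\hbar,R}$ identifies the pullback of $E$ with $\widetilde M\times\CC^2$. The subbundle $L$ becomes a smooth map
\[
f\colon\widetilde M\to\cp,\qquad f(x)=L_x\subset\CC^2,
\]
which is equivariant for the holonomy $\rho$ of $\nabla_{\hbar,R}$. The following argument applies in every degree, and includes $R=0$.

\begin{theorem}\label{thm:structure}
The pair $(\rho,f)$ is a branched projective structure $\cP(\hbar,R)$, compatible with $X_\mu$ and with branching divisor $\Div(\beta)$. Moreover, $(\nabla_{\hbar,R},L)$ is a partial oper on $X_\mu$.
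\end{theorem}

\begin{proof}
Let $z$ be centred at a point $p$, and let $n-1\geq0$ be the order of $\beta$ at $p$. Write the frame $e$ of $L$ as $(y_1,y_2)$ in a parallel unimodular frame chosen so that $y_2(p)=0$. Near $p$ we have $f=y_2/y_1$. By \eqref{eq:connection}, $y_1dy_2-y_2dy_1=\det(e,\nabla_{\hbar,R}\,e)=\theta$. Therefore
\begin{equation}\label{eq:df}
df=\frac{\theta}{y_1^2}=\frac{\beta\,dz+\lambda\bar\beta\,d\bar z}{\hbar\,y_1^2}.
\end{equation}
This has the form required in Lemma~\ref{lem:root}, with $|b(0)/a(0)|=|\lambda(p)|<1$ by Theorem~\ref{thm:limit}. So $f=v^n$ near $p$, and $(\rho,f)$ is a branched projective structure with branching divisor $\Div(\beta)$.

Away from $p$, equation \eqref{eq:df} shows that $dv=df/(nv^{n-1})$ is a multiple of $dz+\mu\,d\bar z$. Being bi-Lipschitz, the charts $v$ are quasiconformal. They are thus an atlas for $X_\mu$, which proves compatibility.

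Since $f$ is holomorphic on $X_\mu$, the subbundle $L$ of the flat bundle is holomorphic there, with second fundamental form $df\neq0$. The associated Higgs field is nilpotent and non-zero, so its only invariant line subbundle is $E/L$. This has degree $-\deg(L)\leq0$, which gives semistability.
\end{proof}

\begin{remark}
At a zero of $\beta$ where $\lambda\neq0$, the differential $\mu=\lambda\bar\beta/\beta$ is discontinuous. The smooth theory of the Beltrami equation used in \cite[\S4]{SG24} has to be supplemented at such points. Lemma~\ref{lem:root} treats them like all the others.
\end{remark}

\section{Geometric interpretation}\label{sec:geometry}

\subsection{Curves of projective structures}

\begin{proposition}\label{prop:continuity}
The maps $(\hbar,R)\mapsto\cP(\hbar,R)\in\mathscr B(M)$ and $(\hbar,R)\mapsto X_{\mu(\hbar,R)}\in\mathscr T(M)$ are continuous on $\mathscr D$. The structure $\cP(\hbar,0)$ is that of the partial oper $(\nabla_{\hbar,0},L)$ on $X$.
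\end{proposition}

\begin{proof}
The subbundle $L$ is fixed and, by Theorem~\ref{thm:limit}, the connection is continuous in $C^\infty$. Normalize the parallel frame at a base point. By continuous dependence for linear ordinary differential equations, $\rho$ varies continuously, and so does $f$, in $C^\infty$ on compact sets. Likewise $\mu$ is continuous in $L^\infty$, so $X_\mu$ is continuous in the Teichm\"uller metric. The last claim is Theorem~\ref{thm:structure} with $\mu=0$.
\end{proof}

\subsection{Teichm\"uller geodesics}
Teichm\"uller's theorem states that, for $0\neq q\in H^0(K^2)$, the curve $t\mapsto X_{t\bar q/|q|}$, $0\leq t<1$, parametrizes a geodesic ray in $\mathscr T(M)$ \cite[Section~V.7]{Leh87}. If $\deg(L)=0$, then $h_R^2=|\beta|/|\alpha|$ by \eqref{eq:degzero}, and so
\[
\mu(\hbar,R)=|\hbar R|^2\,\frac{\bar q}{|q|},\qquad q=\hbar^{-2}\alpha\beta\in H^0(K^2).
\]
As $R$ runs over $[0,|\hbar|^{-1})$, the parameter $t=|\hbar R|^2$ runs over $[0,1)$. This proves statement (3).

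\subsection{Reality}
Together with Proposition~\ref{prop:continuity}, the next result proves statement (2), and so completes the proof of the theorem.

\begin{proposition}
If $\deg(L)>0$ and $|\hbar|R=1$, then $\cP(\hbar,R)$ is branched hyperbolic.
\end{proposition}

\begin{proof}
Let $Q=\diag(h_R,-h_R^{-1})$, a Hermitian form of signature $(1,1)$ on $E$. The diagonal unitary connection $A_{H_R}$ preserves $Q$. Since $\hbar R^2=\overline{\hbar^{-1}}$, the remaining term $\hbar^{-1}\Phi+\hbar R^2\Phi^{*_{H_R}}$ is self-adjoint for $H_R$. It is also off-diagonal, and hence skew-adjoint for $Q$. So $Q$ is parallel, and becomes a constant $\rho$-invariant form on $\CC^2$. Its positive lines form a round disc in $\cp$, which contains the image of $f$ because $Q$ is positive on $L$.
\end{proof}

\begin{remark}\label{rem:normalization}
For $\deg(L)>0$ and $\alpha\neq0$, the structure $\cP(\hbar,1)$ cannot be hyperbolic for all $0<|\hbar|<1$, so the normalization of the endpoint is necessary. Otherwise the traces of the holonomy of $\nabla_{\hbar,1}$, which are holomorphic in $\hbar\in\CC^*$, would be real on an open set and hence constant. But for $|\hbar|=1$ this connection corresponds to the stable Higgs bundle $(E,\hbar^{-1}\Phi)$, whose invariant $\det(\hbar^{-1}\Phi)=-\hbar^{-2}\alpha\beta$ varies with $\hbar$.
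\end{remark}

\end{document}
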